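\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hc}{\widehat{\mathrm{c}}}
\newcommand{\hch}{\widehat{\mathrm{ch}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{LT}{Theorem (Lu--Taji)}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{thm}

\title[Products of Abelian and $K$-trivial varieties]{A characterization of products of Abelian and $K$-trivial varieties}
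\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every case in which the second orbifold Chern class of a klt projective variety with numerically trivial canonical class vanishes against a product of semiample divisors. For ample divisors, Lu and Taji showed that this happens exactly for quasi-\'etale quotients of Abelian varieties. In general the vanishing characterizes a splitting. After passing to a fibre and contracting finitely many divisors, the variety is covered by a product of an Abelian variety with arbitrary $K$-trivial varieties, one for each maximal critical set of the given divisors. This yields a Chern class criterion for fibrations to split and a formula for the augmented irregularity. The main tool is a flatness theorem for stable sheaves that receive a map from the tangent sheaf. It holds for polarizations for which vanishing Chern classes alone do not imply flatness.
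\end{abstract}

\maketitle

\section{Introduction}

This paper describes when the second Chern class of a $K$-trivial variety vanishes on a complete intersection surface. The only assumption on the divisors that cut out the surface is that they move without base points. We work over $\bC$. Our starting point is the following singular version \cite[Thm.~1.2]{LT18} of Yau's uniformization theorem \cite{Yau78}, in which $\hc_2$ is the second orbifold Chern class, or $\bQ$-Chern class.

\begin{LT}
The quotients of $n$-dimensional Abelian varieties by finite groups acting freely in codimension one are exactly the klt projective varieties $X$ with $K_X\equiv 0$ and $\hc_2(\sT_X)\cdot A_1\cdots A_{n-2}=0$ for some ample divisors $A_i$.
\end{LT}

Without ampleness the conclusion fails, even birationally. Let $X=Y_1\times Y_2$ be a product of two very general projective K3 surfaces, and let $D_a$ be the pull-back of an ample divisor on $Y_a$. Then $\mathrm c_2(\sT_X)\cdot D_1\cdot D_2=0$. We will see that products of this kind account for all the failures.

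To state the results, let $X$ be a normal projective variety of dimension $n\ge 2$ with an ample divisor $H$. Let $D_1,\dots,D_{n-2}$ be semiample $\bQ$-Cartier divisors, and put
$$\Theta:=D_1\cdots D_{n-2}.$$
For $I\subset\{1,\dots,n-2\}$, let $f_I:X\to B_I$ be the fibration defined by $\sum_{i\in I}D_i$. Its base has dimension $\nu(I)$, the numerical dimension of that sum. We have $\Theta\not\equiv0$ exactly when $\nu(I)\ge |I|$ for all $I$ (Section~\ref{ci}).

We call the collection \emph{non-degenerate} if $\nu(I)\ge|I|+1$ for all non-empty $I$. In that case a non-empty set $I$ is \emph{critical} if $\nu(I)=|I|+1$, and a prime divisor $G$ is \emph{null} if $G\cdot H\cdot\Theta=0$. The maximal critical sets are pairwise disjoint, and there are finitely many null divisors (Lemmas~\ref{rado} and~\ref{null}). We set
$$U:=X\setminus\bigcup_{G\text{ null}}G .$$
This open set contains the general complete intersection surface. Hence slopes with respect to $H\cdot\Theta$ are defined for sheaves on $U$, and so are $\bQ$-Chern numbers against $\Theta$ when $U$ is klt.

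If $I$ is critical, every vector bundle pulled back from $B_I$ has $\mathrm{ch}_2\cdot\Theta=0$. So stability and vanishing Chern numbers no longer imply flatness. Our first result restores the implication for sheaves that receive a suitable map from the tangent sheaf.

\begin{thm}\label{flat}
Let $D_1,\dots,D_{n-2}$ be a non-degenerate collection of semiample divisors on a normal projective variety $X$, and assume that $U$ is klt. Let $\sE$ be a reflexive sheaf on $U$ with trivial determinant. Suppose that
\begin{enumerate}
\item $\sE$ is stable with respect to $H\cdot\Theta$, and $\hch_2(\sE)\cdot\Theta=0$;
\item there is a morphism $\theta:\sT_U\to\sE$ whose restriction to $\sT_{U/B_I}$ is non-zero for every maximal critical set $I$.
\end{enumerate}
Then $\sE|_{U_{\reg}}$ is locally free and is given by an irreducible unitary representation of $\pi_1(U_{\reg})$.
\end{thm}

We use the following terms in the main theorem. An open set is \emph{big} if its complement has codimension at least two. A \emph{quasi-\'etale cover} is a finite surjection of normal varieties that is \'etale in codimension one. A projective variety $Y$ is \emph{$K$-trivial} if it has canonical singularities and $K_Y\sim0$; a point is allowed. Given a cover $U'\to U$, a map $f$ on $U$ \emph{lifts to} a map $p$ on $U'$ if the general fibres of $p$ are the components of the preimages of the general fibres of $f$.

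\begin{thm}\label{main}
Let $X$ be a klt projective variety of dimension $n$ with $K_X$ pseudo-effective. Let $D_1,\dots,D_{n-2}$ be a non-degenerate collection of semiample divisors, with maximal critical sets $I_1,\dots,I_k$. Then
\begin{equation}\label{vanish}
K_X\cdot H\cdot\Theta=0\qquad\text{and}\qquad \hc_2(\sT_X)\cdot\Theta=0
\end{equation}
if and only if there is a quasi-\'etale cover $U'\to U$ with the following two properties.
\begin{enumerate}
\item $U'$ is a big open subset of a product $A\times Y_1\times\dots\times Y_k$, where $A$ is an Abelian variety and each $Y_a$ is $K$-trivial.
\item For each $a$ there is a quotient Abelian variety $A\to A_a$ such that $f_{I_a}$ lifts to the projection onto $A_a\times Y_a$.
\end{enumerate}
\end{thm}

For ample divisors we have $k=0$ and $U=X$, and taking a Galois closure gives the statement of Lu and Taji. The point of Theorem~\ref{main} is the case $k\ge1$. There the factors $Y_a$ are arbitrary, and what the vanishing detects is the splitting. All remaining collections reduce to this theorem.

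\begin{thm}\label{degenerate}
Let $X$ be as in Theorem~\ref{main}, and let $D_1,\dots,D_{n-2}$ be any semiample divisors with $\Theta\not\equiv0$. There is a largest set $I_0$, possibly empty, with $\nu(I_0)=|I_0|$. On a very general fibre $F$ of $f_{I_0}$, the collection $(D_i|_F)_{i\notin I_0}$ is non-degenerate. The equalities \eqref{vanish} hold if and only if $F$, with this collection, has the structure described in Theorem~\ref{main}.
\end{thm}

\begin{rem}[Nef divisors]\label{nef}
The recent preprint \cite{Ope26} proves the generalised abundance conjecture. In particular, on a klt projective variety with $K_X\equiv0$, every nef $\bQ$-Cartier divisor is numerically equivalent to a semiample one. Granting this, Theorems~\ref{main} and~\ref{degenerate} describe the vanishing of $\hc_2(\sT_X)\cdot D_1\cdots D_{n-2}$ on such a variety for \emph{all} nef divisors $D_i$. None of our proofs uses \cite{Ope26}.
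\end{rem}

Two consequences can be stated without critical sets.

\begin{cor}\label{split}
Let $X$ be a klt projective variety with $K_X\equiv0$. Let $f_a:X\to B_a$, for $1\le a\le k$, be fibrations with $2\le b_a:=\dim B_a<n$, such that $X\to\prod B_a$ is surjective. Let $L_a$ be the pull-back of an ample divisor on $B_a$, and take
$$\Theta=L_1^{b_1-1}\cdots L_k^{b_k-1}\cdot H^{\,n-2-\sum(b_a-1)}.$$
Then $\hc_2(\sT_X)\cdot\Theta=0$ if and only if some quasi-\'etale cover of $U$ is a big open subset of a product $A\times Y_1\times\dots\times Y_k$, with $A$ Abelian and $Y_a$ $K$-trivial, such that each $f_a$ lifts to the projection onto $Y_a$.
\end{cor}

Recall that the augmented irregularity $\widetilde q(X)$ is the largest irregularity of a quasi-\'etale cover of $X$. The theorem of Lu and Taji characterizes the case $\widetilde q(X)=n$. We obtain all the other values.

\begin{cor}\label{irreg}
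Let $X$ be a klt projective variety with $K_X\equiv0$ and $\hc_2(\sT_X)\cdot H^{n-2}\neq0$. Then $n-\widetilde q(X)$ is the least $b\ge1$ for which there is a semiample divisor $L$ of numerical dimension $b$ such that
$$\hc_2(\sT_X)\cdot L^{b-1}\cdot H^{n-b-1}=0\qquad\text{and}\qquad G\cdot L^{b-1}\cdot H^{n-b}>0$$
for all prime divisors $G$. The first condition is void when $b=n$.
\end{cor}

The theorem of Lu and Taji followed work of Shepherd-Barron and Wilson on threefolds \cite{SBW94}, and of Greb, Kebekus and Peternell on varieties smooth in codimension two \cite{GKP16a}. Claudon, Graf and Guenancia extended it to K\"ahler spaces and pairs \cite{CGG24}; see also \cite{GP26}. These results concern ample or K\"ahler classes. For nef and big classes, Miyaoka's semipositivity of $\hc_2$ is extended in \cite{IJZ26}, and equality in the Bogomolov inequality is studied in \cite{Jin26}.

The closest precedents for Theorem~\ref{main} are the following two. Oguiso and Sakurai \cite{OS01} classified the contractions of Calabi--Yau threefolds given by divisors orthogonal to $\mathrm c_2$. Koll\'ar \cite{Kol15} related the vanishing of $\mathrm{td}_2\cdot L^{n-2}$ on an elliptic Calabi--Yau variety to isotriviality.

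The notion of a critical set is taken from the work of Shenfeld and van Handel on the Alexandrov--Fenchel inequality \cite{SvH23}, where our non-degenerate collections are called critical. The corresponding problem for the Hodge index theorem is studied in \cite{HX23,Hu26}.

Our proof uses both main results of \cite{LT18}, the minimal model program, and the singular Beauville--Bogomolov decomposition. The new ingredient replaces the Lefschetz theorem, by which one normally extends a flat structure from a surface to the ambient variety. That theorem fails in the presence of a critical set, because the surface then fibres over a curve of large genus. We show instead that the flat metrics on different surfaces agree where the surfaces meet. On an intersection curve the bundle may be reducible, but the periods of $\theta$ single out one flat metric (Proposition~\ref{periods}).

\begin{rem}[Limits of the results]
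Null divisors must be deleted. For the elliptic curve $E$ with an automorphism of order three, the crepant resolution of $E^3/\mu_3$ is simply connected. Yet its second Chern class vanishes on every divisor pulled back from the quotient.

The classification does not extend to all real nef classes. There are projective hyperk\"ahler fourfolds of Picard number two whose nef cone is bounded by irrational isotropic rays \cite{Ogu14}. They have no non-trivial fibration or contraction. By the Fujiki relations, a class $D$ on such a ray has $D^2\ne0$ and $\mathrm c_2\cdot D^2=0$. This example is degenerate. Non-degenerate collections of irrational classes are not treated here.
\end{rem}

\section{Preliminaries on complete intersections and null divisors}

We first describe the complete intersection surfaces by linear algebra. We then contract the null divisors, and finally list the known results that we need.

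\subsection{Complete intersection surfaces}\label{ci}
Replacing the $D_i$ by multiples does not affect any of our statements, so we take them base point free. Let $g_i:X\to\bP_i$ be the associated morphisms, and let $T:=\prod\bP_i^\vee$. For a tuple of hyperplanes $t=(t_i)\in T$, put $S_t:=\bigcap g_i^{-1}(t_i)$.

Let $x\in X$ be a general point, and let $W_i\subset T_x^*X$ be the image of the codifferential of $g_i$. Then $W_I:=\sum_{i\in I}W_i$ is the conormal space to the fibre of $f_I$. Hence $\dim W_I=\nu(I)$, and $\nu$ is submodular:
$$\nu(I\cup J)+\nu(I\cap J)\le\nu(I)+\nu(J).$$

The differential of a general hyperplane through $g_i(x)$ is a general vector $\xi_i\in W_i$. By generic smoothness, the irreducible variety $\{(x,t):x\in S_t\}$ dominates $T$ if and only if the $\xi_i$ are linearly independent. This is therefore the condition for $\Theta\not\equiv0$. The same holds for any number of divisors, with repetitions allowed.

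Rado's theorem \cite{Rad42} states that one can choose independent vectors, one from each member of a finite family of subspaces, if and only if for all $m$ any $m$ members span a space of dimension at least $m$. This gives the criterion for $\Theta\not\equiv0$ stated in the introduction.

\begin{lem}\label{rado}
Assume that the collection is non-degenerate.
\begin{enumerate}
\item For general $t$, the surface $S_t$ is irreducible. Its image $g_i(S_t)$ is a curve if $i$ lies in a critical set, and a surface otherwise. In particular $D_i\cdot H\cdot\Theta>0$.
\item Distinct maximal critical sets $I$ and $J$ are disjoint, and $W_I\cap W_J=0$.
\item Let $i$ lie in the maximal critical set $I$. For general $\xi_j\in W_j$ and $\xi_i'\in W_i$, the common kernel of $\xi_1,\dots,\xi_{n-2},\xi_i'$ is a line. These lines span $W_I^\perp$.
\item For $t$ general among the tuples with $x\in S_t$, the planes $T_xS_t$ cover a non-empty open subset of $T_xX$.
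\end{enumerate}
\end{lem}

\begin{proof}
(1) By Rado's theorem, one can always add a second independent vector from $W_i$ to $\xi_1,\dots,\xi_{n-2}$. One can add a third exactly when $i$ lies in no critical set. This computes $\dim g_i(S_t)$. It also shows that $g_i$ has image of dimension at least two on the intersection of the first $i-1$ hypersurfaces. Irreducibility then follows from Bertini's theorem.

(2) By submodularity, two critical sets that meet have critical union. So $I$ and $J$ are disjoint. Their union is not critical, whence $\nu(I\cup J)\ge|I|+|J|+2=\nu(I)+\nu(J)$.

(3) The kernel is a line by the proof of (1). A covector $\eta\ne0$ vanishes on all these lines if and only if the family $W_1,\dots,W_{n-2},W_i,\bC\eta$ violates Rado's condition. By non-degeneracy, a violating subfamily must consist of $\bC\eta$, the second copy of $W_i$, and $(W_j)_{j\in J}$, where $J\ni i$ is critical and $\eta\in W_J$. Such a $J$ exists if and only if $\eta\in W_I$.

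(4) By (1), no $W_j$ annihilates a general vector $v\in T_xS_t$. Hence every vector close to $v$ is annihilated by covectors in $W_j$ that are close to the $\xi_j$.
\end{proof}

\subsection{Contracting the null divisors}
From now on the collection is non-degenerate, unless we say otherwise. We write $L=P_\sigma(L)+N_\sigma(L)$ for Nakayama's decomposition of a pseudo-effective divisor on a smooth projective variety \cite[Ch.~III, \S1]{Nak04}. The class $P_\sigma(L)$ is movable. The divisor $N_\sigma(L)$ depends only on the numerical class of $L$, and the number of its components is at most the Picard number. The Hodge index argument in the next lemma is standard; compare \cite{HX23}.

\begin{lem}\label{null}
Let $\pi:\widetilde X\to X$ be a resolution, and let $\gamma:=\pi^*(H\cdot\Theta)$. If $L$ is pseudo-effective on $\widetilde X$ and $L\cdot\gamma=0$, then $L\equiv N_\sigma(L)$. If $L$ is also effective, then $L=N_\sigma(L)$. In particular $X$ has finitely many null divisors.
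\end{lem}

\begin{proof}
Put $P:=P_\sigma(L)$. Then $P\cdot\gamma=0$. Since $P$ is movable, $P^2\cdot\Sigma\ge0$ for every product $\Sigma$ of $n-2$ nef classes.

Write $\gamma=M_1\cdots M_{n-1}$, where the $M_j$ are the pull-backs of $H,D_1,\dots,D_{n-2}$. By Lemma~\ref{rado}(1), $M_j\cdot\gamma>0$ for all $j$. Choose a divisor $R$ with every $R-M_j$ ample, and set $\Sigma_j:=R^{j-1}\cdot M_{j+1}\cdots M_{n-1}$. Then $M_j^2\cdot\Sigma_j>0$.

Suppose that $P\cdot M_j\cdot\Sigma_j=0$, as is the case for $j=1$. By the Hodge index theorem, the intersection form given by $\Sigma_j$ is negative semidefinite on $M_j^\perp$. Since $P^2\cdot\Sigma_j\ge0$, the class $P$ lies in the kernel of this form. Thus $P\cdot R\cdot\Sigma_j=0$, which is the same hypothesis for $j+1$. In the end $P\cdot R^{n-1}=0$, so $P\equiv0$.

If $L$ is effective, then $L-N_\sigma(L)$ is effective and numerically trivial, hence zero. Applying this to a sum of strict transforms of null divisors bounds their number.
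\end{proof}

The prime divisors on $\widetilde X$ of degree zero on $\gamma$ are the $\pi$-exceptional ones and the strict transforms of the null ones. The first half of the next proof follows Druel \cite{Dru11}.

\begin{prop}\label{contract}
Assume that $X$ is klt, that $K_X$ is pseudo-effective, and that $K_X\cdot H\cdot\Theta=0$. Then $U$ is a big open subset of a klt projective variety $X_0$ with $K_{X_0}\sim_{\bQ}0$.
\end{prop}

\begin{proof}
Let $\pi$ be a log resolution of $X$ and its null divisors. Let $Z$ be the sum of the prime divisors on $\widetilde X$ of degree zero on $\gamma$. Put $L:=K_{\widetilde X}+(1-\epsilon)Z$ for a small rational $\epsilon>0$.

Since $X$ is klt, $L-\pi^*K_X$ is effective with support $Z$. By Lemma~\ref{null}, $\pi^*K_X$ is numerically equivalent to an effective divisor supported in $Z$. Applying the lemma again, we find that $L\equiv N_\sigma(L)$ and that $N_\sigma(L)$ has support $Z$. So $N_\sigma(L+\delta R)$ also has support $Z$, for $R$ a general very ample divisor and $\delta>0$ small and rational.

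By \cite[Thm.~1.2]{BCHM10}, the big klt adjoint divisor $L+\delta R$ has a $\bQ$-factorial log terminal model $\widetilde X\dashrightarrow X_1$. It contracts exactly the components of $Z$. Thus $X_1$ is klt, it is isomorphic to $U$ in codimension one, and $K_{X_1}\equiv0$. By \cite[V.4.9]{Nak04}, $K_{X_1}\sim_{\bQ}0$.

We may take $H$ effective. Let $H_1$ be its transform on $X_1$, and set
$$X_0:=\operatorname{Proj}\bigoplus_{m\ge0}H^0(X_1,mH_1)=\operatorname{Proj}\bigoplus_{m\ge0}H^0(U,mH).$$
This is the log canonical model of the klt pair $(X_1,\epsilon' H_1)$ for small $\epsilon'$, which exists by the same theorem. The map $X_1\dashrightarrow X_0$ is a birational contraction. Hence $K_{X_0}\sim_{\bQ}0$, the map is crepant, and $X_0$ is klt. Since $H|_U$ is ample, $U\to X_0$ is an open immersion. Its image is big, because every divisor on $X_0$ comes from $X_1$, and hence from $U$.
\end{proof}

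\subsection{$\bQ$-Chern classes and restriction}
A general $S_t$ either misses a given subvariety or meets it in the expected dimension. It therefore lies in $U$, and it meets any given prime divisor of $U$ in a curve.

Assume that $U$ is klt, and let $\sE$ be reflexive on $U$. Outside a subset of codimension three, $U$ has quotient singularities and $\sE$ is a $\bQ$-vector bundle \cite[\S2]{LT18}. A general $S_t$ misses this subset and, by Bertini's theorem, is smooth in the uniformizing charts. We have $\hch_2(\sE)\cdot\Theta=\hch_2(\sE|_{S_t})$, where $\hch_2=\frac12\hc_1^{\,2}-\hc_2$. This number is additive in direct sums, and a quasi-\'etale cover multiplies it by its degree.

\begin{fact}[{\cite[Thm.~5.2]{Lan04}}]\label{langer}
On a smooth projective variety, let a torsion-free sheaf be stable with respect to nef divisors $M_1,\dots,M_{n-1}$ with $M_1^2\cdot M_2\cdots M_{n-1}>0$. If $m$ exceeds a bound depending only on numerical data, the sheaf remains stable on every normal member of $|mM_1|$ on which it remains torsion-free.
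\end{fact}

Suppose that $\sE$ is stable with respect to $H\cdot\Theta$. Extend it to a reflexive sheaf on a resolution of $X$. Lemma~\ref{rado}(1) allows us to apply Fact~\ref{langer} to $D_1,\dots,D_{n-2}$ in turn. So, after replacing the $D_i$ by multiples, $\sE|_{S_t}$ is reflexive and $H$-stable for general $t$. If $\det\sE$ is trivial, the orbifold Bogomolov inequality \cite[Lem.~2.5]{Kaw92} then gives
\begin{equation}\label{bog}
\hch_2(\sE)\cdot\Theta\le0 .
\end{equation}

\begin{fact}[{\cite[Thm.~1.1]{LT18}}]\label{unitary}
Let $V$ be a klt projective variety of dimension $d$, with $H$ ample. A reflexive sheaf is given on $V_{\reg}$ by a unitary representation if and only if it is $H$-polystable and $\hch_1\cdot H^{d-1}=\hch_2\cdot H^{d-2}=0$. The representation is irreducible exactly when the sheaf is stable.
\end{fact}

\begin{fact}[{\cite[Thm.~1.1]{FL81}}]\label{lefschetz}
Let $g:V\to\bP^N$ be a morphism from a smooth irreducible variety, with image of dimension at least two. The preimage of a general hyperplane is irreducible, and its fundamental group surjects onto $\pi_1(V)$.
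\end{fact}

\subsection{Tangent sheaves}
The last two facts are needed only in Section~\ref{products}.

\begin{fact}[{\cite[Thm.~1.5]{HP19}, completing \cite{GKP16b,Dru18,GGK19}}]\label{BB}
A klt projective variety $X_0$ with $K_{X_0}\equiv0$ has a quasi-\'etale cover $A\times\prod_jV_j$. Here $A$ is Abelian of dimension $\widetilde q(X_0)$, and each $V_j$ is an irreducible Calabi--Yau or irreducible symplectic variety. In particular $V_j$ is $K$-trivial of dimension at least two, $\widetilde q(V_j)=0$, and $\sT_{V_j}$ is stable for every ample polarization \cite[\S8]{GKP16b}.
\end{fact}

\begin{fact}[{\cite[Thm.~1.3]{CP19}}]\label{CP}
If $V$ is smooth and projective and $K_V$ is pseudo-effective, then $-\mathrm c_1(\sF)$ is pseudo-effective for every saturated subsheaf $\sF\subset\sT_V$.
\end{fact}

\section{Stable reflexive sheaves and balanced flat metrics}

The aim of this section is Theorem~\ref{flat}. We begin on curves and surfaces. For a Hermitian bundle $(E,h)$ and $E$-valued forms $\alpha=\sum\alpha_ke_k$ and $\beta=\sum\beta_le_l$, write
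$$\{\alpha,\beta\}_h:=\sum h(e_k,e_l)\,\alpha_k\wedge\overline{\beta_l}.$$

A metric is \emph{flat} if its Chern connection is flat. On a compact curve, the holomorphic sections of a flat Hermitian bundle are parallel. So if $(E,h)$ is flat, its algebra of holomorphic endomorphisms is closed under adjoints. The trace pairing on this algebra is therefore non-degenerate.

If $h'$ is a second flat metric on $E$, then the identity $(E,h)\to(E,h')$ is parallel. Hence $h'=h(a\,\cdot,\cdot)$ for a holomorphic endomorphism $a$. In particular, when the monodromy is irreducible, the flat metric is unique up to scale. In the reducible case we use the following substitute. Its name is borrowed from the balanced metrics of \cite{Wan02}.

\begin{defn}
Let $E$ be a holomorphic bundle on a smooth connected projective curve $\Lambda$, and let $\theta\in H^0(\Lambda,\Omega^1_\Lambda\otimes E)$. A flat metric $h$ is \emph{balanced} for $\theta$ if there is a constant $c$ such that
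$$\int_\Lambda\sqrt{-1}\,\{u\theta,\theta\}_h=c\cdot\tr(u)\qquad\text{for all }u\in H^0(\Lambda,\End E).$$
\end{defn}

\begin{lem}\label{unique}
If $\theta\ne0$, any two metrics balanced for $\theta$ are proportional.
\end{lem}

\begin{proof}
Let $h$ and $h'=h(a\,\cdot,\cdot)$ be balanced, with constants $c$ and $c'$. Taking $u=\mathrm{id}$ shows that $c>0$. Since $\{u\theta,\theta\}_{h'}=\{au\theta,\theta\}_h$, we have $c'\tr(u)=c\tr(au)$ for all $u$. Thus $a=(c'/c)\,\mathrm{id}$.
\end{proof}

\begin{prop}\label{periods}
Let $S$ be a projective surface with quotient singularities, and let $S^\circ\subset S_{\reg}$ be the complement of a finite set. Let $(E,h)$ be a flat Hermitian bundle on $S^\circ$ with irreducible monodromy, and let $\theta\in H^0(S^\circ,\Omega^1\otimes E)$. Let $q:S\to C$ be a morphism with connected fibres onto a smooth curve. Then, on every smooth reduced fibre $\Lambda\subset S^\circ$, the metric $h|_\Lambda$ is balanced for $\theta|_\Lambda$.
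\end{prop}

\begin{proof}
We first check that $\theta$ is closed for the flat connection $\nabla$. Punctured balls in $\bC^2$ are simply connected, so $(E,h)$ extends over the uniformizing charts of $S$. By Hartogs' theorem, so does $\theta$. The form $\eta:=\nabla\theta$ is a holomorphic $2$-form, and $\{\eta,\eta\}_h=d\{\theta,\eta\}_h$. Stokes' theorem on the compact orbifold $S$ gives $\int_S\{\eta,\eta\}_h=0$. Hence $\eta=0$.

Let $C^\circ\subset C$ be the set of points $z$ whose fibre $\Lambda_z$ is smooth, reduced and contained in $S^\circ$. Over $C^\circ$ the map $q$ is a differentiable fibre bundle. The trace pairing is non-degenerate, so for each $z\in C^\circ$ there is a unique $a_z\in H^0(\Lambda_z,\End E)$ with
$$\int_{\Lambda_z}\sqrt{-1}\,\{u\theta,\theta\}_h=\tr(a_zu)\qquad\text{for all }u\in H^0(\Lambda_z,\End E).$$

Let $\Delta\subset C^\circ$ be a disc. The set $q^{-1}(\Delta)$ retracts onto each of its fibres. So restriction identifies the parallel endomorphisms of $E$ on $q^{-1}(\Delta)$ with $H^0(\Lambda_z,\End E)$, for every $z\in\Delta$. For such a parallel $u$, the $2$-form $\{u\theta,\theta\}_h$ is closed. Its integral over $\Lambda_z$ is therefore independent of $z\in\Delta$.

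It follows that the $a_z$ are the restrictions of a single parallel endomorphism $a$ of $E$ on $q^{-1}(C^\circ)$. This set is Zariski open in $S^\circ$, so its fundamental group surjects onto $\pi_1(S^\circ)$. By Schur's lemma, $a$ is a scalar, which is the assertion.
\end{proof}

\subsection{The family of surfaces}

\begin{setup}\label{setup}
Let $X$, $\sE$ and $\theta$ be as in Theorem~\ref{flat}. Let $X^\circ\subset U_{\reg}$ be the locus where $\sE$ is locally free. Fix a trivialization of $\det\sE$, and call a metric \emph{normalized} if this trivialization has norm one.

Replace the $D_i$ by multiples, as explained after Fact~\ref{langer}. There is then a dense Zariski open set $T^\circ\subset T$ such that, for all $t\in T^\circ$:
\begin{enumerate}
\item $S_t\subset U$ is an irreducible projective surface with quotient singularities;
\item $S_t^\circ:=S_t\cap X^\circ$ is smooth and has finite complement in $S_t$;
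\item $\sE|_{S_t}$ is reflexive and $H$-stable, with $\hch_2=0$.
\end{enumerate}
By Fact~\ref{unitary}, $\sE|_{S_t^\circ}$ carries a normalized flat metric $h_t$ with irreducible monodromy. Put
$$\mathcal S:=\{(x,t)\in X^\circ\times T^\circ: x\in S_t\},$$
and let $p:\mathcal S\to X^\circ$ be the projection. The map $p$ is smooth. Its non-empty fibres are Zariski open in products of projective spaces, hence connected. The $h_t$ define a metric $\mathbf h$ on $p^*\sE$, so far only pointwise.
\end{setup}

\subsection{Proof of Theorem~\ref{flat}}
We work in Setup~\ref{setup}.

\smallskip\noindent\emph{Step 1: the metric $\mathbf h$ is smooth.}
Fix $(x,t)\in\mathcal S$. For $m\gg0$, let $M\in|mH|$ be general among the members through $x$. Then $S_t\cap M$ is a smooth projective curve in $S_t^\circ$. By Fact~\ref{lefschetz}, applied to $S_t^\circ\setminus\{x\}$, the monodromy along this curve is irreducible. Hence $\sE$ is stable on the curve \cite{NS65}, and so also on $S_{t'}\cap M'$ for all $(t',M')$ near $(t,M)$.

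On each of these curves, $h_{t'}$ restricts to the unique normalized flat metric. That metric depends smoothly on $(t',M')$ by the implicit function theorem. Indeed, the linearized flatness equation is the Laplacian on trace-free Hermitian endomorphisms, which is invertible by irreducibility. The total space of this family of curves maps submersively onto a neighbourhood of $(x,t)$ in $\mathcal S$. So $\mathbf h$ is smooth there.

\smallskip\noindent\emph{Step 2: the metric $h_t(x)$ does not depend on $t$.}
Fix an index $i$. Consider the triples $(x,t,t')$ such that $(x,t)$ and $(x,t')$ lie in $\mathcal S$, and $t_j=t_j'$ for all $j\ne i$. They form an irreducible variety. By Lemma~\ref{rado}(1), it dominates the space of such pairs $(t,t')$. So for a general triple, $S_t\cap S_{t'}$ is a smooth reduced projective curve in $X^\circ$. Let $\Lambda$ be its component through $x$. We claim that $h_t|_\Lambda=h_{t'}|_\Lambda$.

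Suppose first that $i$ lies in no critical set, so that $g_i(S_t)$ is a surface. The hyperplanes whose preimage in $S_t$ is a smooth reduced curve inside $S_t^\circ$ form a Zariski open set. These curves are therefore all isotopic in $S_t^\circ$. By Fact~\ref{lefschetz}, $\pi_1(\Lambda)$ surjects onto $\pi_1(S_t^\circ)$. So the monodromy on $\Lambda$ is irreducible, and the normalized flat metric on $\sE|_\Lambda$ is unique.

Suppose next that $i$ lies in a maximal critical set $I$, so that $g_i(S_t)$ is a curve. Then $\Lambda$ is a smooth reduced fibre of the Stein factorization of $g_i|_{S_t}$, and also of that of $g_i|_{S_{t'}}$. View $\theta$ as an $\sE$-valued $1$-form. By Proposition~\ref{periods}, both $h_t|_\Lambda$ and $h_{t'}|_\Lambda$ are balanced for $\theta|_\Lambda$. By Lemma~\ref{rado}(3), the lines $T_x\Lambda$ span the tangent space to the fibre of $f_I$. The hypothesis on $\theta$ thus gives $\theta|_\Lambda\ne0$ for a general triple. Lemma~\ref{unique} and the normalization prove the claim.

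By continuity, $h_t(x)=h_{t'}(x)$ for all triples. As this holds for every $i$, the metric $\mathbf h$ is locally constant along the fibres of $p$, hence constant along them. It therefore descends to a smooth metric $h$ on $\sE$ over the Zariski open set $X^\bullet:=p(\mathcal S)$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $R_h$ be the Chern curvature of $h$. Since $h$ restricts to the flat metric $h_t$ on $S_t^\circ$, we have $R_h(v,\bar v)=0$ for all $v\in T_xS_t$. For general $x$, these vectors fill an open subset of $T_xX$ by Lemma~\ref{rado}(4). So $R_h$ vanishes at the general point, and hence on all of $X^\bullet$.

Every prime divisor of $U$ meets some $S_t^\circ$, so $X^\bullet$ is big in $U$. Consequently $\pi_1(X^\bullet)=\pi_1(U_{\reg})$, and the flat bundle extends to $U_{\reg}$. The extension agrees with $\sE$ by reflexivity. Its monodromy is irreducible, because this already holds on $S_t^\circ$. \qed

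\section{Products and the vanishing of the second $\bQ$-Chern class}\label{products}

\subsection{Proof of Theorem~\ref{main}}
Assume first that \eqref{vanish} holds.

\smallskip\noindent\emph{Step 1: the cover.}
Take $U\subset X_0$ as in Proposition~\ref{contract}. Let
$$P=A\times\prod_jV_j\longrightarrow X_0$$
be the cover given by Fact~\ref{BB}, with projections $p_j:P\to V_j$. The preimage $U'\subset P$ of $U$ is big.

Let $X'$ be the normalization of $X$ in $\bC(P)$, and pull back $H$ and the $D_i$ to $X'$. The map $X'\to X$ is finite. So the function $\nu$ is unchanged, and the complement of the null divisors of $X'$ is the klt variety $U'$. We use the notation of Section~\ref{ci} on $X'$. We have
$$\sT_{U'}=\sO_{U'}^{\oplus\dim A}\oplus\bigoplus_j\sE_j,\qquad \sE_j:=(p_j^*\sT_{V_j})|_{U'},$$
and each $\sE_j$ is reflexive with trivial determinant.

\smallskip\noindent\emph{Step 2: each $\sE_j$ is stable with respect to $H\cdot\Theta$.}
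Let $\widetilde X$ be a common resolution of $X'$ and $P$, and let $\gamma$ be the pull-back of $H\cdot\Theta$. The prime divisors of degree zero on $\gamma$ are those that are not divisors of $U'$. These are exactly the divisors exceptional over $P$. Since $P$ is $K$-trivial, $K_{\widetilde X}$ is effective.

Let $\sF\subset\sE_j$ be a non-zero saturated subsheaf of smaller rank. It induces a saturated subsheaf $\widetilde\sF\subset\sT_{\widetilde X}$. By Fact~\ref{CP}, $L:=-\mathrm c_1(\widetilde\sF)$ is pseudo-effective. The degree of $\sF$ is thus $-L\cdot\gamma\le0$.

Suppose that it is zero. By Lemma~\ref{null}, $L$ is numerically equivalent to a divisor that is exceptional over $P$. A general complete intersection curve in a general slice $V_j\times\{\mathrm{pt}\}$ misses any given subset of codimension two in $P$. So $\sF$ has degree zero on such a curve. This contradicts the stability of $\sT_{V_j}$.

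\smallskip\noindent\emph{Step 3: each factor $V_j$ belongs to a critical set.}
Since $K_{U'}\sim0$, the assumption \eqref{vanish} gives
$$\sum_j\hch_2(\sE_j)\cdot\Theta=-\hc_2(\sT_{U'})\cdot\Theta=0 .$$
By \eqref{bog}, every term vanishes.

Consider $\theta:=dp_j:\sT_{U'}\to\sE_j$, and suppose that it satisfies hypothesis (2) of Theorem~\ref{flat}. Then $\sE_j$ is unitary flat on $U'_{\reg}$, and hence $p_j^*\sT_{V_j}$ is unitary flat on $P_{\reg}$. Restricting to a slice, we see that $\sT_{V_j}$ is unitary flat on the smooth locus of $V_j$. By Fact~\ref{unitary} and the theorem of Lu and Taji, $V_j$ has a quasi-\'etale cover by an Abelian variety. This contradicts $\widetilde q(V_j)=0$.

Therefore $dp_j$ vanishes on $W_{I_a}^\perp$ for some $a$. In other words, $T^*V_j\subset W_{I_a}$ at the general point. By Lemma~\ref{rado}(2), this index $a$ is unique. Let $Y_a$ be the product of the $V_j$ with index $a$. Then $P=A\times Y_1\times\dots\times Y_k$, which proves property (1).

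\smallskip\noindent\emph{Step 4: identifying the fibrations.}
Fix $I=I_a$. Let $\sL:=\sO_{U'}(m\sum_{i\in I}D_i)$ with $m$ large and divisible, and let $\varphi$ be the morphism defined by all sections of $\sL$ on $U'$.

Resolutions of the $V_j$ have irregularity zero. So the class group of $P$ is the direct sum of the class groups of its factors. By the K\"unneth formula, $\varphi$ is then a product of rational maps on the factors, followed by a Segre embedding. On $A$, a large multiple of an effective divisor defines a quotient map $A\to A_a$ with connected fibres. So the conormal space to a general fibre of $\varphi$ has the form
$$W_\varphi=T^*A_a\oplus\bigoplus_jN_j,\qquad N_j\subset T^*V_j .$$

Clearly $W_I\subset W_\varphi$. For the converse, fix $i\in I$ and consider the curves $S_t\cap g_i^{-1}(t_i')$ for general $t$ and $t_i'$. They are complete curves in $U'$. They have degree zero on $\sL$, because a product of $|I|+2$ divisors from $B_I$ vanishes. So $\varphi$ contracts them, and Lemma~\ref{rado}(3) gives $W_\varphi=W_I$.

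If $V_j$ is a factor of $Y_a$, then $N_j=T^*V_j$ by Step 3. If it is a factor of $Y_b$ with $b\ne a$, then $N_j\subset W_{I_a}\cap W_{I_b}=0$. Hence $W_I=T^*(A_a\times Y_a)$, which proves property (2).

\smallskip\noindent\emph{The converse.}
Assume that (1) and (2) hold, and let $S'\subset U'$ be the preimage of a general $S_t$. Since $K_{U'}\sim0$, we have $K_X\cdot H\cdot\Theta=0$.

The image $f_{I_a}(S_t)$ is a curve. So by (2), the image of $S'$ in $Y_a$ has dimension at most one, and all non-empty fibres of $S'\to Y_a$ have positive dimension. But $S'$ contains only finitely many singular points of $U'$. Its image therefore lies in the smooth locus of $Y_a$.

Thus $\sT_{U'}|_{S'}$ is the direct sum of a trivial bundle and of vector bundles pulled back from curves. It follows that $\mathrm{ch}_2(\sT_{U'}|_{S'})=0$, and so $\hc_2(\sT_X)\cdot\Theta=0$. \qed

\subsection{Proof of Theorem~\ref{degenerate}}
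Here we know only that $\nu(I)\ge|I|$ for all $I$. By submodularity, the sets with $\nu(I)=|I|$ are closed under union. This gives the largest such set $I_0$. For a non-empty set $J$ disjoint from $I_0$, the image of $F$ under $f_J$ has dimension
$$\nu(I_0\cup J)-\nu(I_0)\ge|J|+1 .$$
So the restricted collection, which has $\dim F-2$ members, is non-degenerate.

The fibre $F$ is klt, and $K_F=K_X|_F$ is pseudo-effective. In the uniformizing charts, $\sT_X|_F$ is an extension of a trivial bundle by $\sT_F$. Finally, $\prod_{i\in I_0}D_i$ is a positive multiple of the class of $F$. So the two numbers in \eqref{vanish} are positive multiples of the corresponding numbers on $F$, and Theorem~\ref{main} applies to $F$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{split}]
Since $X\to\prod B_a$ is surjective, the conormal spaces of the $f_a$ are linearly independent. Hence the collection is non-degenerate, and its critical sets are the $k$ blocks formed by the $b_a-1$ copies of $L_a$. One implication is now a case of Theorem~\ref{main}.

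For the other, take the cover that the theorem provides. By the same independence, $A\to\prod A_a$ is surjective. By Poincar\'e's reducibility theorem, we may assume after an isogeny that $A=A_0\times\prod A_a$. It remains to replace $A$ by $A_0$, and each $Y_a$ by $A_a\times Y_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{irreg}]
Let $L$ satisfy the two conditions. We show that $b\ge n-\widetilde q(X)$. The case $b=1$ is excluded by hypothesis, and the case $b=n$ is trivial. Otherwise we apply Corollary~\ref{split} with $k=1$. There are no null divisors, so $U=X$. The cover is therefore projective, and equals the whole product $A\times Y_1$. Thus $\widetilde q(X)\ge\dim A=n-b$.

It remains to attain the value $b=n-\widetilde q(X)$. If $\widetilde q(X)=0$, take $L=H$. Otherwise let $A\times Y\to X$ be the cover of Fact~\ref{BB}. Here $\dim Y=b\ge2$, since $\hc_2(\sT_X)\cdot H^{n-2}\ne0$. Let $X''\to X$ be the Galois closure of this cover, with group $\Gamma$. Let $X''\to Y''$ be the Stein factorization of $X''\to Y$; it is equidimensional.

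The general fibres of $X''\to Y''$ are the leaves of the vector fields lifted from $A$. These are all the vector fields on $X''$, because
$$h^0(\sT_{X''})=h^0(\Omega^{[n-1]}_{X''})=q(X'')\le\dim A$$
by \cite[\S6]{GKP16b}. So $\Gamma$ permutes the general fibres and, by equidimensionality, all the fibres. We obtain an equidimensional fibration $X\to Y''/\Gamma$ that lifts to the projection $A\times Y\to Y$.

Let $L$ be the pull-back of an ample divisor on $Y''/\Gamma$. The first condition holds by Corollary~\ref{split}, and the second by equidimensionality.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[CP19]{CP19}
F. Campana, M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

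\bibitem[CGG24]{CGG24}
B. Claudon, P. Graf, H. Guenancia, \emph{Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs}, C. R. Math. Acad. Sci. Paris 362 (2024); arXiv:2305.04074.

\bibitem[Dru11]{Dru11}
S. Druel, \emph{Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle}, Math. Z. 267 (2011), 413--423.

\bibitem[Dru18]{Dru18}
S. Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. 211 (2018), 245--296.

\bibitem[FL81]{FL81}
W. Fulton, R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[GGK19]{GGK19}
D. Greb, H. Guenancia, S. Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. 23 (2019), 2051--2124.

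\bibitem[GKP16a]{GKP16a}
D. Greb, S. Kebekus, T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016), 1965--2004.

\bibitem[GKP16b]{GKP16b}
D. Greb, S. Kebekus, T. Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. 70 (2016), 67--113.

\bibitem[GP26]{GP26}
H. Guenancia, M. P\u{a}un, \emph{A complex analytic approach to orbifold Chern classes on singular varieties and its applications}, arXiv:2601.08627.

\bibitem[HP19]{HP19}
A. H\"oring, T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019), 395--419.

\bibitem[Hu26]{Hu26}
J. Hu, \emph{On the kernels of Lefschetz operators}, arXiv:2610.12091.

\bibitem[HX23]{HX23}
J. Hu, J. Xiao, \emph{Numerical characterization of the hard Lefschetz classes of dimension two, I}, arXiv:2309.05008.

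\bibitem[IJZ26]{IJZ26}
M. Iwai, S. Jinnouchi, S. Zhang, \emph{Semipositivity of the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

\bibitem[Jin26]{Jin26}
S. Jinnouchi, \emph{The Kobayashi--Hitchin correspondence for nef and big classes}, arXiv:2603.10312.

\bibitem[Kaw92]{Kaw92}
Y. Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. 108 (1992), 229--246.

\bibitem[Kol15]{Kol15}
J. Koll\'ar, \emph{Deformations of elliptic Calabi--Yau manifolds}, London Math. Soc. Lecture Note Ser. 417, 2015, 254--290.

\bibitem[Lan04]{Lan04}
A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[LT18]{LT18}
S. Lu, B. Taji, \emph{A characterization of finite quotients of Abelian varieties}, Int. Math. Res. Not. 2018, 292--319.

\bibitem[Nak04]{Nak04}
N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

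\bibitem[NS65]{NS65}
M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem[Ogu14]{Ogu14}
K. Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number $2$}, J. Algebraic Geom. 23 (2014), 775--795.

\bibitem[OS01]{OS01}
K. Oguiso, J. Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. 5 (2001), 43--77.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Rad42]{Rad42}
R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

\bibitem[SvH23]{SvH23}
Y. Shenfeld, R. van Handel, \emph{The extremals of the Alexandrov--Fenchel inequality for convex polytopes}, Acta Math. 231 (2023), 89--204.

\bibitem[SBW94]{SBW94}
N. I. Shepherd-Barron, P. M. H. Wilson, \emph{Singular threefolds with numerically trivial first and second Chern classes}, J. Algebraic Geom. 3 (1994), 265--281.

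\bibitem[Wan02]{Wan02}
X. Wang, \emph{Balance point and stability of vector bundles over a projective manifold}, Math. Res. Lett. 9 (2002), 393--411.

\bibitem[Yau78]{Yau78}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}
\end{document}
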